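# Exponential localization of steady-state coherence in disordered XXZ chains of any length with a delocalizing dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of short XXZ chains indicate that a strong random field localizes the steady state even when the bath favors a Dicke state. Here we prove that the single-particle density matrix of every steady state decays exponentially with distance once the disorder exceeds a threshold. The threshold is independent of the length of the chain, the magnetization and the interaction. The bound holds with a probability that tends to one with the distance, and the decay rate grows at least logarithmically with the disorder. We then obtain the natural orbitals exactly in the limit of strong disorder, where they depend on the couplings only through the ratio of dissipation to tunneling. Last, we show that these limiting orbitals are localized uniformly in the length, with an averaged inverse participation ratio bounded away from both zero and one.

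> A suitably designed environment can lock the phases of spins that are arbitrarily far apart. A random magnetic field opposes this by making neighboring spins precess at different frequencies. Small systems cannot tell us which effect prevails at large distances, because a long chain always contains long stretches in which the field happens to be almost uniform. We show that, when the field is strong enough, these stretches do not restore long-range coherence, however strongly the spins interact.

## I. Introduction

Disorder can localize a quantum particle [1], and its effect on interacting particles is the subject of many-body localization [2]. One useful diagnostic is the single-particle density matrix, together with its eigenvectors, the natural orbitals [3]. It remains meaningful in the presence of a bath.

The bath proposed in Ref. [4] is a demanding test of localization, since by itself it produces long-range coherence. Its competition with disorder was studied numerically for one particle in Ref. [5] and for interacting particles in Refs. [6, 7], with up to 32 sites. Xu and Poletti [8] mapped the inverse participation ratio of the natural orbitals for ten spins. They found localization at strong disorder, for both weak and strong interaction, and its weakening with increasing dissipation. They left larger systems open. Localization of Lindbladian eigenmodes, a different question, was considered in Ref. [9].

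The closest rigorous result that we know is due to Klausen and Warzel [10], who proved exponential decay of coherences for a *single particle* with local dissipation and strong disorder. Their argument uses the fact that a coherence between two decoupled regions evolves with a non-Hermitian Hamiltonian alone. This fails at finite density, where jumps of the other particles also act on it. The many-body problem has two further difficulties. The magnetization is conserved, so one cannot rely on a dissipative gap, and there are arbitrarily long resonant regions in which no parameter is small.

In this work we prove exponential decay for the interacting chain of Ref. [8], at any length and filling. We assume nothing about localization of the isolated chain. We then determine the natural orbitals at strong disorder.

Several ingredients have precedents. We use complex rotations in the spirit of Ref. [11], and control them with a two-sided master equation [12]. The underlying mechanism is known in quantum metrology, where it limits the precision for Hamiltonians in the span of the jump operators [13]. Space-time cluster expansions are standard for perturbed ground states [14], and rare columnar defects were treated for percolation in Ref. [15]. Our weights are complex, so positivity arguments are not available. The reduction to an exclusion process at strong disorder is familiar from dephased chains [16], and our comparison of the spectra of two distant boxes follows Ref. [17].

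## II. Model

We set $\hbar=1$ and consider an open chain of $L$ spins with Lindbladian

$$
\mathcal L[\rho]=-\mathrm i[H,\rho]+\gamma\sum_{x=1}^{L-1}\mathcal D_{V_x}[\rho],\qquad
\mathcal D_F[\rho]=F\rho F^\dagger-\tfrac12\{F^\dagger F,\rho\},\tag{1}
$$

where $\gamma>0$, $V_x=(\sigma_x^++\sigma_{x+1}^+)(\sigma_x^--\sigma_{x+1}^-)$, and

$$
H=\sum_{x=1}^{L-1}\left[J(\sigma^{\rm x}_x\sigma^{\rm x}_{x+1}+\sigma^{\rm y}_x\sigma^{\rm y}_{x+1})+\Delta\sigma^{\rm z}_x\sigma^{\rm z}_{x+1}\right]+\sum_{x=1}^Lh_x\sigma_x^{\rm z}.\tag{2}
$$

The fields $h_x$, $x\in\mathbb Z$, are independent and uniform on $[-W,W]$, and the same sequence is used for all $L$. Bond $x$ joins sites $x$ and $x+1$.

For a steady state $\rho_s$, let $\rho_{\rm sp}^{j,k}={\rm tr}(\rho_s\sigma_j^+\sigma_k^-)$. Its eigenvectors $\Psi_\alpha$ and its eigenvalues $n_\alpha$, normalized to sum to one, define the weighted inverse participation ratio $\mathcal I=\sum_{\alpha,x}n_\alpha|\Psi_\alpha(x)|^4$, with disorder average $\bar{\mathcal I}$. For $W=0$ and $\Delta=J$, the Dicke state with $N$ up spins is stationary [7]. All its off-diagonal elements $\rho_{\rm sp}^{j,k}$ equal

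$$
w=\frac{N(L-N)}{L(L-1)}.\tag{3}
$$

Write $\hat n_x=\sigma_x^+\sigma_x^-$, $A_x=\sigma_x^+\sigma_{x+1}^-$ and $D_x=\hat n_x-\hat n_{x+1}$. Then

$$
V_x=D_x-A_x+A_x^\dagger,\quad V_x^\dagger V_x=2D_x^2-2(A_x+A_x^\dagger),\quad [V_x,V_x^\dagger]=4(A_x+A_x^\dagger).\tag{4}
$$

Let $H_0$ be the part of $H$ that is diagonal in the spin configurations, and let $\mathcal H_0=\mathrm i[H_0,\cdot\,]$. The generator of the Heisenberg evolution splits as

$$
\mathcal L^\dagger=\mathcal H_0+\sum_x\mathcal S_x+\sum_x\sum_{m=\pm1,\pm2}\mathcal V_{x,m},\tag{5}
$$

with

$$
\begin{aligned}
\mathcal S_x&=\gamma\big(\mathcal D^\dagger_{D_x}+\mathcal D^\dagger_{A_x}+\mathcal D^\dagger_{A_x^\dagger}\big),\\
\mathcal V_{x,1}[O]&=2\mathrm iJ[A_x,O]+\gamma\big(A_xOD_x-D_xOA_x+\{A_x,O\}\big),\\
\mathcal V_{x,2}[O]&=-\gamma A_xOA_x,\qquad \mathcal V_{x,-m}[O]=\mathcal V_{x,m}[O^\dagger]^\dagger .
\end{aligned}
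$$

We call the $\mathcal V_{x,m}$ *vertices*. We also define the height and curvature superoperators

$$
\mathcal Q_x=[\hat n_1+\dots+\hat n_x,\cdot\,],\qquad \mathcal K_x=[D_x,\cdot\,]=2\mathcal Q_x-\mathcal Q_{x-1}-\mathcal Q_{x+1}.\tag{6}
$$

They have integer eigenvalues, which lie in $[-2,2]$ for $\mathcal K_x$, and $\mathcal D_{D_x}^\dagger=-\mathcal K_x^2/2$. Both $\mathcal H_0$ and $\mathcal S_x$ conserve all heights. The vertex $\mathcal V_{x,m}$ shifts $\mathcal Q_x$ by $m$ and conserves the others.

## III. Results

We first state the two results. The relevant disorder scale is $W_0=(|J|+\gamma)^2/\gamma$.

**Theorem 1.** *There are absolute constants $C_0,c_0>0$ with the following property. Let $W\ge C_0W_0$, $\Delta\in\mathbb R$, $1\le j<k$ and $d=k-j$. With probability at least $1-C_0e^{-c_0d^{1/4}}$,*

$$
|\rho_{\rm sp}^{j,k}|\le (W_0/W)^{c_0d}\tag{7}
$$

*simultaneously for every $L\ge k$ and every steady state.*

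By the Borel–Cantelli lemma, almost surely only finitely many pairs with $k-j\ge C(\ln k)^4$ violate Eq. (7), for a suitable constant $C$. The absolute row sums of $\rho_{\rm sp}$ are then $O(\ln^4L)$. At half filling every $n_\alpha$ is therefore $O(L^{-1}\ln^4L)$, whereas the Dicke state has one occupation larger than $1/2$.

**Theorem 2.** *Fix $L\ge2$, $J\ne0$, $\gamma$, $\Delta$ and a sector with $0<N<L$ up spins. Put $h_x=Wu_x$, $a_x=1/(u_x-u_{x+1})$ and $\eta=\gamma/(4J)$. Almost surely, as $W\to\infty$, the natural orbitals converge up to phases to the eigenvectors $\psi_\alpha$ of the Hermitian tridiagonal matrix*

$$
M_{x,x}=-\sum_{y=1}^{x-1}a_y,\qquad M_{x,x+1}=\mathrm i\eta a_x.\tag{8}
$$

*With positive constants depending only on $\eta$,*

$$
\mathbb E\max_\alpha|\psi_\alpha(j)\psi_\alpha(k)|\le C_\eta e^{-c_\eta|j-k|^{1/4}},\qquad
c_\eta\le\lim_{W\to\infty}\bar{\mathcal I}\le1-c_\eta .\tag{9}
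$$

*Moreover, $\lim_{W\to\infty}\bar{\mathcal I}$ tends to $1$ as $\eta\to0$, uniformly in $L$.*

The idea behind Theorem 1 is as follows. The operator $O=\sigma_j^+\sigma_k^-$ has height $1$ on the bonds $j\le x<k$ and height $0$ elsewhere. Disorder makes changes of height costly on most bonds. The bath makes curvature costly on *all* bonds, because $D_x$ is the Hermitian part of $V_x$. The edges of this plateau therefore cannot persist forever, and bringing them together has a cost exponential in $d$.

In the proof, $c$ and $C$ are positive absolute constants that may change from line to line. Superoperator norms are induced by the operator norm. We set

$$
\epsilon=(W_0/W)^{1/4},\qquad \tau=4\gamma^{-1}\ln(1/\epsilon),
$$

and take $\epsilon$ smaller than an absolute constant. A bond $x$ is *resonant* if $|h_x-h_{x+1}+q\Delta|<\epsilon W$ for some $q\in\{0,\pm1,\pm2\}$. Given all $h_y$ with $y\le x$, this has probability at most $5\epsilon$. In addition, we declare the bonds $j$ and $k$ resonant.

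### A. One time slot

Let $\mathcal L^\dagger(z)$ be Eq. (5) with each vertex multiplied by $z_{x,m}\in\mathbb C$, and expand the entire function

$$
e^{\tau\mathcal L^\dagger(z)}=\sum_\nu z^\nu\Phi_\nu .
$$

Here $\nu_{x,m}$ counts the vertices of type $m$ on bond $x$. By the Dyson series, $\Phi_\nu$ shifts $\mathcal Q_x$ by $\sum_m m\nu_{x,m}$. The counts at $x=0,L$ are zero by convention.

A *tilt* is a real sequence $b_x$ with $b_0=b_L=0$, together with $g_x=2b_x-b_{x-1}-b_{x+1}$ for $0<x<L$, such that $|b_x|,|g_x|\le1$ and $g$ vanishes on resonant bonds. The superoperator $\mathcal G=\sum_xb_x\mathcal K_x$ equals $\sum_xg_x\mathcal Q_x$ on number-conserving operators.

**Lemma 1.** *Prescribe the counts on a set $Z$ of nonresonant bonds, with $v$ vertices in total. Let $\Pi$ project onto given eigenvalues of some of the $\mathcal K_x$. Let $Z'$ be the set of bonds $x$ at which $\Pi$ fixes a nonzero eigenvalue and for which the counts on $x-1,x,x+1$ are prescribed to vanish. Then, for any tilt,*

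$$
\Big\|e^{\mathcal G}\sum_{\nu}\Phi_\nu\,\Pi\Big\|\le\epsilon^{\,v+|Z'|}\exp\big(\|b\|_2^2+\epsilon\|g\|_1\big),\tag{10}
$$

*where the sum is over all counts outside $Z$.*

*Proof.* Say that a generator $\mathcal B$ has rate at most $\lambda$ if $\|e^{s\mathcal B}\|\le e^{\lambda s}$ for $s\ge0$. By the Trotter formula, such bounds add and also control time-ordered exponentials. Adjoint Lindbladians have rate at most zero.

Let $F=D_x+\mathrm iY$ with $Y$ Hermitian, and let $\alpha$ be real. On two copies of the Hilbert space, take the jump operator ${\rm diag}(F-\alpha,F+\alpha)$ and the Hamiltonian ${\rm diag}(\alpha Y,-\alpha Y)$. The adjoint Lindbladian acts on the upper right block as $\mathcal D_F^\dagger+2\alpha\mathcal K_x-2\alpha^2$. Hence, for real $\beta$,

$$
\gamma\mathcal D_F^\dagger+\beta\mathcal K_x\quad\text{has rate at most}\quad\beta^2/(2\gamma).\tag{11}
$$

This applies to both $F=V_x$ and $F=D_x$.

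Let $Z_+\subset Z$ consist of the bonds with nonzero prescribed counts. Take $z=1$ outside $Z$, $z=0$ on $Z\setminus Z_+$, and $|z_{x,m}|=2/\epsilon$ on $Z_+$. Since $|Z_+|\le v$, Cauchy's estimate reduces Eq. (10) to

$$
\|e^{\mathcal G}e^{\tau\mathcal L^\dagger(z)}\Pi\|\le2^{|Z_+|}\epsilon^{|Z'|}e^{\|b\|_2^2+\epsilon\|g\|_1}.\tag{12}
$$

We have $\|\Pi\|\le1$, because $\Pi$ is a Fourier average of unitary conjugations. The map $e^{-s\mathcal H_0}e^{s\mathcal G/\tau}e^{s\mathcal L^\dagger(z)}\Pi$ evolves with the generator $\mathcal B(s)+\sum_x\mathcal W_x(s)$, where

$$
\begin{aligned}
\mathcal B(s)&=\sum_x\Big[\mathcal S_x(s)+\frac{b_x}{\tau}\mathcal K_x+1_{x\notin Z}\sum_m\mathcal V_{x,m}(s)\Big],\\
\mathcal W_x(s)&=\sum_m\big(z_{x,m}e^{mg_xs/\tau}-1_{x\notin Z}\big)\mathcal V_{x,m}(s).
\end{aligned}
$$

The argument $s$ denotes conjugation by the isometry $e^{-s\mathcal H_0}$. Each local term acts on at most four consecutive sites and has norm at most $\Lambda=C(|J|+\gamma)/\epsilon$, whatever the fields and the interaction.

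For $x\in Z'$, the curvature $\mathcal K_x$ is conserved and nonzero. We may thus replace $-\gamma\mathcal K_x^2/2+b_x\mathcal K_x/\tau$ in $\mathcal B$ by its value, which is at most $-\gamma/4$. Using Eq. (11) on the other bonds, $\mathcal B(s)$ has rate at most some $\lambda$ with $e^{\lambda\tau}\le\epsilon^{|Z'|}e^{\|b\|_2^2}$.

The operator $A_x$ changes $H_0$ by $2(h_x-h_{x+1})+2\Delta(\sigma^{\rm z}_{x-1}-\sigma^{\rm z}_{x+2})$, omitting spins outside the chain. So $\mathcal V_{x,m}(s)$ is a sum of boundedly many terms with frequencies $2m(h_x-h_{x+1}+q\Delta)$, $q\in\{0,\pm1,\pm2\}$. Integration by parts shows that $\mathcal Y_x(s)=\int_0^s\mathcal W_x$ has norm at most

$$
y_x=\frac{C(|J|+\gamma)}{\epsilon W}\big(\epsilon^{-1}1_{x\in Z_+}+|g_x|\big)\le\tfrac12,\qquad 0\le s\le\tau .
$$

Now change frame with $\mathcal U(s)=\prod_x(1+\mathcal Y_x(s))$, ordered in four layers of commuting factors according to $x$ modulo $4$. The new generator is

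$$
\mathcal U^{-1}\Big(\mathcal B+\sum_x\mathcal W_x\Big)\mathcal U-\mathcal U^{-1}\dot{\mathcal U}.
$$

Conjugation by $\mathcal U$, or by a subproduct, changes a local term at $x$ by at most $C\Lambda\sum_{|x'-x|\le12}y_{x'}$. The same bound holds for the difference between $\mathcal W_x$ and the term of $\mathcal U^{-1}\dot{\mathcal U}$ in which the factor $x$ is differentiated. The new generator therefore differs from $\mathcal B$ by at most $C\Lambda\sum_x y_x$.

Since $\mathcal U(0)=1$ and $\|\mathcal U(\tau)\|\le e^{\sum_x y_x}$, the left side of Eq. (12) is at most $\exp[\lambda\tau+C(1+\tau\Lambda)\sum_xy_x]$. Finally,

$$
C(1+\tau\Lambda)\sum_xy_x\le C\epsilon\ln(1/\epsilon)\,\big(|Z_+|+\epsilon\|g\|_1\big),
$$

which gives Eq. (12). ∎

### B. Histories and clusters

We evolve $O$ through $2T$ slots, and will let $T\to\infty$ at fixed $L$. A *history* is a sequence of counts $\nu^1,\dots,\nu^{2T}$. It determines the heights $Q_x^t$ and curvatures $K_x^t$ after each slot, starting from $Q_x^0=1_{j\le x<k}$, with $Q_0^t=Q_L^t=0$. For a function $f$ of the history, put

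$$
\langle f\rangle=\sum_{\nu^1,\dots,\nu^{2T}}f\;{\rm tr}\big(\rho_s\,\Phi_{\nu^{2T}}\cdots\Phi_{\nu^1}[O]\big).
$$

The sum converges absolutely when $f$ grows at most exponentially with the number of vertices, as it does below. We discard histories with some $|K_x^t|>2$, which have zero weight. Stationarity gives $\rho_{\rm sp}^{j,k}=\langle1\rangle$.

A bond is *safe* if it and its two neighbors are nonresonant. For a safe bond $x$ of the chain, the *data* of the cell $(x,t)$ are $K_x^{t-1}$ and the counts on $x-1,x,x+1$ in slot $t$. The cell is *quiet* if all its data vanish, and *active* otherwise. A *cluster* $X$ is a nearest-neighbor component of the active cells of some history, together with its data.

Let $\|X\|$ be the number of vertices in the data of $X$, plus the number of its cells whose data contain no vertex. Then $X$ has at most $3\|X\|$ cells. Counting connected sets, curvatures and placements of vertices shows that at most $C^n$ clusters with $\|X\|=n$ contain a given cell. Distinct clusters of one history share no vertex, since a bond between two safe bonds is safe.

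Let $1_{\mathcal F}$ indicate that all clusters of a family $\mathcal F$ occur. This event prescribes the data of their cells and requires the adjacent cells to be quiet. Applying Lemma 1 in each slot gives, for any tilts $b^t$ and real $\phi_x^t$,

$$
\Big|\Big\langle1_{\mathcal F}\exp\sum_{x,t}(g_x^t+\mathrm i\phi_x^t)Q_x^t\Big\rangle\Big|\le e^{\|b\|_2^2+\epsilon\|g\|_1}\prod_{X\in\mathcal F}\epsilon^{\|X\|}.\tag{13}
$$

The norms now include the sum over $t\ge1$, and $g^0=0$. The phases cost nothing because $e^{\mathrm i\phi\mathcal Q_x}$ is an isometry.

We also need a neutrality property. Define the net shift of a cluster by

$$
F_x(X)=\sum_{t:(x,t)\in X}(Q_x^t-Q_x^{t-1}),\qquad F_0=F_L=0 .
$$

*If $X$ reaches neither slot $2T$ nor a bond adjacent to an unsafe one, then $F(X)=0$.* Indeed, for such a cluster, a cell carrying a vertex and its horizontal neighbors lie all in $X$ or all outside it. Hence

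$$
2F_x-F_{x-1}-F_{x+1}=\sum_{t:(x,t)\in X}(K_x^t-K_x^{t-1}).
$$

The right side telescopes to zero, because the curvature vanishes in quiet cells and vanishes initially on safe bonds. So $F$ is linear in $x$, and the boundary values force $F=0$.

### C. Avoiding the resonant regions

We will observe the heights only at selected bonds, called *marks*. A mark next to a long gap must lie deep inside a nonresonant stretch.

**Lemma 2.** *Almost surely there are integers $0=x_0<x_1<\cdots$, independent of $L$, such that, with $\ell_i=x_{i+1}-x_i$ and $r_i=1+\lfloor\ln\ell_i\rfloor$,*

*(a) $c\le\ell_{i+1}/\ell_i\le C$;*

*(b) for $i\ge1$, the distance from $x_i$ to the resonant bonds is at least $\max(2,cr_i)$.*

*With probability at least $1-Ce^{-cd^{1/4}}$, at least $cd+2$ of them lie in $[j,k)$.*

*Proof.* For integers $y$ and $R\ge1$, call $[y,y+R)$ *poor* if it has no bond at distance at least $2+\ln R$ from the resonant bonds. Divide it into blocks of $n=2\lceil\ln R\rceil+3$ bonds and reveal the fields from left to right. Each full block not containing $j$ or $k$ is free of resonances with conditional probability at least $(1-5\epsilon)^n\ge R^{-1/4}/2$. The interval is thus poor with probability at most $Ce^{-\sqrt R}$. If $y$ is at distance at least $n$ from $j$ and $k$, this probability is also at most $5\epsilon n$.

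Define

$$
S(x)=\max\Big\{1,\ \sup_{[y,y+R)\ {\rm poor}}\big(R+1-|x-y|/4\big)\Big\}.
$$

This function is almost surely finite and has Lipschitz constant $1/4$. By its definition, $[x,x+\lceil S(x)\rceil)$ is never poor.

Given $x_i$, let $y=x_i+\lceil S(x_i)\rceil$. Choose $x_{i+1}\in[y,y+\lceil S(y)\rceil)$ at distance at least $2+\ln S(y)$ from the resonant bonds. Then $S(x_i)\le\ell_i\le\frac72S(x_i)$, so $S(x_i)/8\le S\le2S(x_i)$ on $[x_i,x_{i+1}]$. This proves (a) and (b). It also shows that a gap containing a point with $S=1$ has length at most $28$.

It remains to find $d/3$ such points in $[j,k)$ for large $d$. We have $S(x)>1$ only if some poor interval satisfies $|x-y|<4R$. Intervals with $R>\sqrt d$ affect $[j,k)$ with probability at most

$$
\sum_{R>\sqrt d}C(d+8R)e^{-\sqrt R}\le Ce^{-cd^{1/4}} .
$$

Whether a shorter interval affects $x$ depends only on the fields within distance $C\sqrt d$. For $x$ farther than this from $j$ and $k$, the probability is at most $\sum_R8R\min(5\epsilon n,Ce^{-\sqrt R})\le1/4$. Apply Hoeffding's inequality on each residue class modulo a sufficiently large multiple of $\lceil\sqrt d\,\rceil$. At most half of these points are affected, except with probability $Ce^{-c\sqrt d}$. Small $d$ is covered by increasing $C$. ∎

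For a given $L$, replace the first mark $x_I\ge L$ by $L$ and discard the later ones, keeping the original values of $\ell_i$ and $r_i$. Take $T\ge\max_{i\le I}r_i$.

We next remove short-lived fluctuations of the heights. Suppose that a cluster $X$ first meets the bond $x_i$, $0<i<I$, in slot $t_0$. Divide the slots from $t_0$ onward into windows of length $r_i$. Move each height increment of $X$ on this bond to the first slot of its window, and let $\delta_i^t(X)$ be the total moved to slot $t$. The *smoothed heights* are

$$
\tilde Q_i^t=Q_{x_i}^0+\sum_X\sum_{t'\le t}\delta_i^{t'}(X)=Q_{x_i}^t+\sum_Xe_i^t(X),\qquad \tilde Q_0^t=\tilde Q_I^t=0 .
$$

Here $X$ runs over the clusters of the history, and $e_i^t(X)$ is the sum of its increments moved from after slot $t$ to slot $t$ or earlier. A vertex changes a height by at most $2$ and is moved by fewer than $r_i$ slots, so

$$
|e_i^t(X)|\le2\|X\|,\qquad\sum_{i,t}\frac{|e_i^t(X)|}{r_i}\le2\|X\|.\tag{14}
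$$

If $e_i^t(X)$ or $\delta_i^t(X)$ is nonzero, $X$ has a cell $(x_i,t')$ with $|t'-t|\le3\|X\|$.

Only large clusters change a smoothed height. Suppose that $\delta_i^t(X)\ne0$ with $t\le T$. Either $X$ meets two windows, or $F_{x_i}(X)\neq0$. In both cases $X$ has at least $cr_i$ cells, using neutrality and (b) in the second. Being connected, it has at least $cr_i$ cells at distance less than $cr_i$ from one of its cells on bond $x_i$ in that window. For small $c$, these neighborhoods are disjoint for different marks, by (a), and overlap at most twice for the same mark. Consequently,

$$
\sum_{i,\ t\le T:\ \delta_i^t(X)\ne0}\big(r_i+|\delta_i^t(X)|\big)\le C\|X\|.\tag{15}
$$

Let $P$ be a set of points $(i,t)$ with $0<i<I$ and $0\le t\le T$. A *run* of $P$ is a maximal string of its points with fixed $i$ and consecutive $t$. For $y:P\to\mathbb Z$, let $\nabla y_i^t$ be $y_i^t$ at the first point of a run and $y_i^t-y_i^{t-1}$ at the later points. A *step* is a later point at which $\nabla y\ne0$.

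**Lemma 3.** *There is $\theta=\epsilon^c$ such that, for tilts with $g$ supported on $\{(x_i,t):(i,t)\in P\}$ and $|g_{x_i}^t|\le1/r_i$,*

$$
|\langle1_{\tilde Q=y\ {\rm on}\ P}\rangle|\le
\exp\Big(-g\cdot y+\|b\|_2^2+\theta\|g\|_1+\#{\rm runs}+\sum_P\theta^{r_i}\Big)\prod_{\rm steps}\theta^{\,r_i+|\nabla y_i^t|}.\tag{16}
$$

*Proof.* Write the indicator as

$$
\int\prod_P\frac{d\phi_i^t}{2\pi}\,\exp\big[g\cdot(\tilde Q-y)+\mathrm i\phi\cdot\nabla(\tilde Q-y)\big].
$$

The integrand is the product of three factors. The first is $e^{-g\cdot y-\mathrm i\phi\cdot\nabla y}$. The second is the exponential in Eq. (13), with phases only at the first points of runs. The third is $\prod_X(1+f_X)$, over the clusters of the history, where

$$
1+f_X=\exp\Big[g\cdot e(X)+\mathrm i\sum_{\rm first}\phi_i^te_i^t(X)+\mathrm i\sum_{\rm later}\phi_i^t\delta_i^t(X)\Big].
$$

Expand this last factor as $\sum_{\mathcal F}1_{\mathcal F}\prod_{X\in\mathcal F}f_X$.

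At a later point, $\prod_{\mathcal F}f_X$ is a trigonometric polynomial in $\phi_i^t$ of degree at most $\sum_{\mathcal F}|\delta_i^t(X)|$. A family survives the integration only if this degree is at least $|\nabla y_i^t|$ at every step. By Eq. (15), the product $\prod_{\mathcal F}\epsilon^{\|X\|/2}$ for such a family is at most the product over steps in Eq. (16).

After using Eq. (13) and extracting that product, the remaining sum over families is at most $\exp\sum_X\epsilon^{\|X\|/2}\sup_\phi|f_X|$. By Eq. (14),

$$
|f_X|\le e^{2\|X\|}\big(|g\cdot e(X)|+2\cdot1_{f_X\ {\rm depends\ on}\ \phi}\big).
$$

At most $C^n$ clusters with $\|X\|=n$ affect a given point. The term containing $g$ thus contributes at most $C\sqrt\epsilon\,\|g\|_1$ to the exponent, and each first point contributes at most $1$. The phase at a later point involves only clusters with $n\ge cr_i$, by Eq. (15), and contributes at most $\theta^{r_i}$. ∎

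### D. Exponential decay of the coherence

We now prove Theorem 1, working on the event of Lemma 2. Consider a grid of plaquettes $(i,t)$, $0\le i<I$, $0\le t\le T$. Color a plaquette black if $\tilde Q_i^t=\tilde Q_{i+1}^t=1$, and white otherwise. The first and last columns are white. In row $0$ the black plaquettes form a single interval of length at least $cd$.

Start at the lower left corner of this interval and follow the boundary between the colors. Keep black on the right, and turn right whenever there is a choice. The resulting path $\Gamma$ repeats no edge, and it ends at the lower right corner of the interval or at the top of the grid. Hence

$$
\rho_{\rm sp}^{j,k}=\sum_\Gamma\langle1_\Gamma\rangle .
$$

A given $\Gamma$ occurs exactly when the plaquettes on its two sides have the required colors and the fourth plaquette at each left turn is black. Let $P$ consist of the points that determine these colors, omitting the two end marks. Then $1_\Gamma$ is the sum of $1_{\tilde Q=y\ {\rm on}\ P}$ over the compatible $y$, which have their initial values in row $0$. We bound each term with its own tilt.

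At a vertical edge $e$ of $\Gamma$, lying at mark $i$ in a row $t\ge1$, the height is $1$ at that mark and at its neighbor on the black side. On the white side it is $1+m_e$ with $m_e\ne0$. Let $\chi_i\ge0$ be the tent function on $[x_{i-1},x_{i+1}]$ with its peak at $x_i$ and absolute slopes summing to one. By (a), $\|\chi_i\|_2^2\le C\ell_i^3$ and the slope on the white side is at least $c$. Shortening the last gap only increases that slope. Choose

$$
b^t=-\beta\sum_{e\ {\rm in\ row}\ t}{\rm sgn}(m_e)\,\ell_i^{-3}\chi_i ,
$$

where $\beta$ is a small absolute constant. These tilts satisfy the conditions of Lemma 3. At most two tents overlap, so

$$
g\cdot y\ge c\beta\sum_e\frac{|m_e|}{\ell_i^3},\qquad\|b\|_2^2\le C\beta^2\sum_e\ell_i^{-3},\qquad\|g\|_1\le2\beta\sum_e\ell_i^{-3}.
$$

The first three terms in the exponent of Eq. (16) therefore sum to at most $-3\sum_e\kappa_i|m_e|$, with $\kappa_i=c\ell_i^{-3}$.

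We now sum over $y$, specifying its differences and one value in each run.

*Differences.* Each horizontal edge forces a step at one of its two ends, and a step serves at most two edges. Extracting $\theta^{r_i/2}$ from each step supplies a factor $\theta^{cr_i}$ for each horizontal edge. Summing the remaining step weights over all differences costs at most $\exp\sum_P\theta^{r_i/2}$.

*One value per run.* A run that contains a point of a black plaquette, or of row $0$, has a fixed value. Any other run contains the white-side point of a vertical edge. We sum over its value using one of the three factors $e^{-\kappa_i|m_e|}$, at a cost $C\ell_i^3$.

*Number of runs.* Each vertical segment of $\Gamma$ contributes at most three strings to $P$, and each horizontal edge contributes boundedly many points. We can thus assign each run to a horizontal edge, or to the starting point, within two columns, with boundedly many runs assigned to each.

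*Remaining errors.* Since $r_i\ge\max(1,\ln\ell_i)$, we have $\theta^{r_i/2}\le\theta^{1/4}\ell_i^{-3}$. The factor $\exp(2\sum_P\theta^{r_i/2})$ is therefore absorbed by a second factor $e^{-\kappa_i}$ for each vertical edge, a constant for each horizontal edge, and a constant for row $0$.

Together these estimates give

$$
|\langle1_\Gamma\rangle|\le C\ell_*^C\prod_{\rm vertical}e^{-\kappa_i}\prod_{\rm horizontal}C\ell_i^C\theta^{cr_i},\tag{17}
$$

where $\ell_*$ is the gap at the starting point.

Summing over the direction and length of a vertical segment costs $C\ell_i^3$. We assign this cost to an adjacent horizontal edge, and assign $C\ell_*^C$ to the first one. Because $\ell_i\le e^{r_i}$, all paths with $n\ge1$ horizontal edges have total weight at most $\theta^{cn}$. The purely vertical paths form a convergent geometric series.

The right side of Eq. (17) is thus summable over paths of all lengths, and it does not depend on $T$. Paths reaching the top have length at least $T$, so their contribution vanishes as $T\to\infty$. Every other path has at least $cd$ horizontal edges. We obtain

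$$
|\rho_{\rm sp}^{j,k}|\le\sum_{n\ge cd}\theta^{cn}\le(W_0/W)^{c_0d},
$$

which proves Theorem 1. ∎

Only the heights of $O$ and the bound $\|O\|\le1$ were used. Equation (7) therefore also holds with a Jordan–Wigner string between $j$ and $k$, that is, for the fermionic single-particle density matrix.

### E. Natural orbitals

We turn to Theorem 2. Write $\mathcal L=-\mathrm iW[U,\cdot\,]+\mathcal L_1$, where $U=\sum_xu_x\sigma_x^{\rm z}$ almost surely has simple spectrum. Stationarity forces the off-diagonal elements of $\rho_s$ in the configuration basis to be $O(1/W)$. By Eq. (5), any limit of $\rho_s$ is then stationary for the classical exchange of neighboring spins at rate $\gamma$. This process is symmetric and irreducible, so $\rho_s$ tends to the maximally mixed state $\rho_\infty$ of the sector.

Stationarity of $\sigma_j^+\sigma_k^-$, for $j\ne k$, reads

$$
2\mathrm iW(u_j-u_k)\rho_{\rm sp}^{j,k}=-{\rm tr}\big(\mathcal L_1[\rho_s]\,\sigma_j^+\sigma_k^-\big).
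$$

By Eq. (4), $\mathcal L_1[\rho_\infty]=4\gamma\sum_x(A_x+A_x^\dagger)\rho_\infty$. Hence $W\rho_{\rm sp}^{x,x+1}\to2\mathrm i\gamma wa_x$, with $w$ from Eq. (3), and $W\rho_{\rm sp}^{j,k}\to0$ for $|j-k|\ge2$. Stationarity of $\hat n_1+\dots+\hat n_x$ gives the exact relation

$$
\gamma\big(\rho_{\rm sp}^{x+1,x+1}-\rho_{\rm sp}^{x,x}\big)=-4J\,{\rm Im}\,\rho_{\rm sp}^{x,x+1}.
$$

It follows that $W(\rho_{\rm sp}-\rho_{\rm sp}^{1,1}\mathbb 1)\to8JwM$. A Hermitian tridiagonal matrix with nonzero off-diagonal elements has simple spectrum, so the orbitals converge. Since $n_\alpha\to1/L$, bounded convergence gives

$$
\bar{\mathcal I}_\infty:=\lim_{W\to\infty}\bar{\mathcal I}=\frac1L\,\mathbb E\sum_{\alpha,x}|\psi_\alpha(x)|^4 .
$$

To prove localization, let $d=k-j$ be large and $r=\lceil d^{1/4}\rceil$. Constants may now depend on $B=2+8\max(1,|\eta|)$. Call a block of $2r+1$ bonds a *barrier* if $|a_x|\ge Br^2$ on its central bond and $|a_x|\le r$ on the others. Given the fields up to its first site, a block is a barrier with probability at least $c/r^2$. Except with probability $Ce^{-cd^{1/4}}$, there is thus a barrier or an end of the chain within distance $d/4$ on each side of $j$ and of $k$.

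Let $M\psi=\lambda\psi$ with $\|\psi\|=1$. The ranges of $M_{x,x}$ on the two halves of a barrier are at least $(B-2)r^2$ apart. On one half, therefore, $|M_{x,x}-\lambda|\ge4|\eta|r$, and its interior sites satisfy

$$
|\psi(x)|\le\tfrac14\big(|\psi(x-1)|+|\psi(x+1)|\big).
$$

Iteration gives $|\psi|\le C2^{-r/2}$ at both ends of a middle bond of that half.

Let $\Sigma_j$ be the spectrum of $M$ restricted to the sites within $d/4$ of $j$. Truncating $\psi$ at these bonds gives an approximate eigenvector of the restriction, with norm at least $|\psi(j)|$ and error at most $Cr2^{-r/2}$. So $|\psi(j)|\,{\rm dist}(\lambda,\Sigma_j)\le Cr2^{-r/2}$, and likewise for $k$. For every eigenvector,

$$
|\psi(j)\psi(k)|\;{\rm dist}(\Sigma_j,\Sigma_k)\le Cr2^{-r/2}.\tag{18}
$$

Now vary only $u_m$, with $m=\lfloor(j+k)/2\rfloor$. This leaves $\Sigma_j$ fixed and translates $\Sigma_k$ rigidly through

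$$
a_{m-1}+a_m=\frac{u_{m-1}-u_{m+1}}{(u_{m-1}-u_m)(u_m-u_{m+1})}.
$$

This function of $u_m$ is at most two-to-one. Its derivative has modulus at least $\delta^2/8$ unless $|u_{m-1}-u_{m+1}|<\delta$ or $|u_m-(u_{m-1}+u_{m+1})/2|<\delta$, and these exceptions have total probability at most $2\delta$. Taking $\delta=\zeta^{1/3}$ and summing over pairs of eigenvalues,

$$
\mathbb P\big[{\rm dist}(\Sigma_j,\Sigma_k)<\zeta\big]\le Cd^2\zeta^{1/3}.
$$

With $\zeta=2^{-r/4}$, Eq. (18) yields the first bound of Eq. (9).

Next let $p_{jk}=\mathbb E\sum_\alpha|\psi_\alpha(j)\psi_\alpha(k)|^2$. Then $\sum_kp_{jk}=1$ and $\bar{\mathcal I}_\infty=L^{-1}\sum_jp_{jj}$. Because $\sum_\alpha|\psi_\alpha(j)\psi_\alpha(k)|\le1$, we have

$$
p_{jk}\le\mathbb E\max_\alpha|\psi_\alpha(j)\psi_\alpha(k)|\le Ce^{-c|j-k|^{1/4}}.\tag{19}
$$

Choose $R$, independent of $L$, with $\sum_{k:|k-j|>R}p_{jk}\le1/2$. The inequality $2p_{jk}\le p_{jj}+p_{kk}$ then gives $\bar{\mathcal I}_\infty\ge1/(4R+2)$.

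For small $\eta$, the eigenvalue equations at $j$ and $k$ imply

$$
|\psi(j)\psi(k)|\le|\eta|\,\frac{|a_{j-1}|+|a_j|+|a_{k-1}|+|a_k|}{|a_j+\dots+a_{k-1}|}.
$$

The fraction is almost surely finite, and its law depends only on $k-j$. So $p_{jk}\to0$ as $\eta\to0$ at each nonzero distance, uniformly in position and in $L$. The constants in Eq. (19) are uniform for $|\eta|\le1$, and therefore $\bar{\mathcal I}_\infty\to1$ uniformly in $L$.

Last, fix $\eta$ and $x<L$. With probability at least $1/8$, each of $|a_{x-1}|,|a_x|,|a_{x+1}|$ is at most $2$. Suppose that on this event an eigenvector has $|\psi(x)|^2>1-\delta^2$, with $\delta\le1/2$. The equation at $x$ gives $|M_{x,x}-\lambda|\le8|\eta|\delta$. Since $|a_x|\ge1/2$, the equation at $x+1$ gives $|\eta|/4\le(2+6|\eta|)\delta$, which is false for small enough $\delta=\delta(\eta)$. On this event we thus have $\sum_\alpha|\psi_\alpha(x)|^4\le1-\delta^2$. Averaging over $x$ gives $\bar{\mathcal I}_\infty\le1-\delta^2/16$, and Theorem 2 follows. ∎

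## IV. Conclusions

We have shown that strong disorder confines the coherence created by the Dicke bath to a finite distance, of order at most $1/\ln(W/W_0)$. This holds for every chain length, magnetization and interaction, including the intermediate interactions at which Ref. [8] observed weaker localization. Rare resonant regions do not change the conclusion. The bath damps the edge of a coherence across a gap of length $\ell$ within of order $\ell^3$ time slots, and a nonresonant stretch of length of order $\ln\ell$ is enough to confine it for that time.

We have also found the natural orbitals at strong disorder. Although the eigenstates of the Hamiltonian approach individual spin configurations, the orbitals of the steady state keep a nonzero width, set by $\gamma/J$. Their averaged inverse participation ratio saturates strictly below one and remains positive as the chain grows.

The constant $C_0$ has not been optimized, and we do not claim that it covers the disorder strengths simulated in Ref. [8]. Theorem 1 holds at fixed $W$ for all lengths, whereas Theorem 2 takes $W\to\infty$ first. Localization of the individual orbitals at fixed $W$ as $L\to\infty$ remains open. It would also be interesting to know whether an arbitrarily weak random field already gives exponential decay.

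## Data availability

No numerical or experimental data were generated in this work.
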